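# A short proof of symmetry in the vanishing of Ext over AB rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huneke and Jorgensen proved that, for finitely generated modules $M$ and $N$ over an AB ring $R$, the modules $\operatorname{Ext}^i_R(M,N)$ vanish for $i\gg0$ exactly when the modules $\operatorname{Ext}^i_R(N,M)$ do. We prove this by applying $\operatorname{Hom}_R(L,-)$ to a free resolution of $N$, where $L$ is a syzygy of $M$, and dualizing the result. The proof needs only long exact sequences of Ext and the finiteness of the injective dimension of $R$.

## Introduction

Throughout, $R$ is a commutative local Gorenstein ring of dimension $d$, and all modules are finitely generated. This note concerns the equivalence of two conditions on a pair of modules $M$ and $N$:

1. $\operatorname{Ext}^i_R(M,N)=0$ for all $i\gg0$;
2. $\operatorname{Ext}^i_R(N,M)=0$ for all $i\gg0$.

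Avramov and Buchweitz [AvBu, Thm. III] established the equivalence over complete intersections by means of support varieties. Huneke and Jorgensen [HJ, Thm. 4.1] extended it to *AB rings*. These are the local Gorenstein rings over which eventual vanishing of Ext always sets in by a degree that depends on the ring alone. Some such hypothesis is needed, since Jorgensen and Şega [JS] found Gorenstein rings over which the equivalence fails.

The earlier proofs known to us have two stages. The first applies the AB hypothesis along a doubly infinite exact complex of free modules, to spread the vanishing to all integer degrees. The second is a duality theorem that exchanges the two modules.

- In [HJ], the first stage converts Ext to Tor, and the second converts Tor back to Ext by induction on $d$.
- P. Jørgensen [J, Thms. 1.9 and 4.1] works in the derived category. He uses evaluation and adjunction isomorphisms to identify $\mathbf R\mathrm{Hom}(N,M)$ with $\mathbf R\mathrm{Hom}(\mathbf R\mathrm{Hom}(M,N),R)$.
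- Sadeghi [S, Thm. 1.1] takes the first stage from [CJ, Prop. 3.2]. For the second he proves a symmetry theorem for Tate cohomology, using balancedness of Tate homology and induction on $d$.

Here the AB hypothesis is applied to the ordinary syzygies of $N$. It gives a syzygy $L$ of $M$ such that $\operatorname{Hom}_R(L,-)$ keeps a free resolution $\mathbf G$ of $N$ exact. The dual of $\operatorname{Hom}_R(L,\mathbf G)$ is $\operatorname{Hom}_R(\mathbf G,L)$, and so
$$\operatorname{Ext}^i_R(N,L)\simeq\operatorname{Ext}^i_R(\operatorname{Hom}_R(L,N),R).$$
The right side vanishes for $i>d$, and the theorem follows. The argument uses no complete resolutions, Tor modules, Tate cohomology, derived categories or induction on dimension. It also yields the vanishing bound $d$, which [HJ] proves separately.

Two debts should be recorded. The exactness of the augmented complex $\operatorname{Hom}_R(L,\mathbf G)$, together with the idea of applying a vanishing bound to syzygies in the second variable, is due to Christensen and Holm [CH, Lemma 2.1]. The displayed isomorphism is a module version of the one in [J]. Our contribution is the direct passage from the first to the second, by transposing matrices, which we have not found in the literature. Neither result is assumed below.

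Section 1 recalls textbook facts, with proofs. Section 2 establishes the displayed isomorphism under a hypothesis that makes sense over any Gorenstein ring. Section 3 checks that hypothesis over AB rings and so proves the main theorem.

## 1. Preliminaries

We write $X^*=\operatorname{Hom}_R(X,R)$. Since $R$ has injective dimension $d$ over itself [BH, Thm. 3.1.17],
$$\operatorname{Ext}^i_R(X,R)=0\qquad\text{for all $X$ and all $i>d$.}\tag{1.1}$$
No other consequence of the Gorenstein property is assumed.

### Syzygies and Dimension Shifting

Given a resolution $\mathbf F$ of $X$ by finitely generated free modules, set $X_0=X$ and define the syzygies $X_n$ by the exact sequences
$$0\to X_{n+1}\to F_n\to X_n\to0 .$$
For every module $Y$ and every $n\ge0$, the long exact sequences of Ext give
$$\operatorname{Ext}^i_R(X_n,Y)\simeq\operatorname{Ext}^{i+n}_R(X,Y)\qquad\text{for } i\ge1.\tag{1.2}$$
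By (1.1), $\operatorname{Ext}^i_R(Y,-)$ vanishes on each $F_n$ when $i>d$. Hence they also give
$$\operatorname{Ext}^i_R(Y,X)\simeq\operatorname{Ext}^{i+n}_R(Y,X_n)\qquad\text{for } i>d.\tag{1.3}$$

### Dualizing Resolutions

The first lemma is the familiar fact that acyclic resolutions compute derived functors. The second is the usual duality for high syzygies (compare [BH, Thm. 3.3.10]).

**1.4 Lemma.** *Let $\cdots\to A_1\to A_0\to B\to0$ be exact, with $\operatorname{Ext}^i_R(A_n,R)=0$ for all $i\ge1$ and $n\ge0$. Then $\operatorname{Ext}^i_R(B,R)\simeq \mathrm H^i(\mathbf A^*)$ for all $i\ge0$.*

*Proof.* Split the sequence into short exact sequences $0\to K_{n+1}\to A_n\to K_n\to0$ with $K_0=B$. Left exactness identifies $K_n^*$ with the kernel of $A_n^*\to A_{n+1}^*$, which settles the case $i=0$. For $i\ge1$, the long exact sequences of Ext give
$$\mathrm H^i(\mathbf A^*)\simeq\operatorname{coker}(A_{i-1}^*\to K_i^*)\simeq\operatorname{Ext}^1_R(K_{i-1},R)\simeq\operatorname{Ext}^i_R(B,R).\qquad\square$$

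**1.5 Lemma.** *If $L=M_s$ with $s\ge d$, then $\operatorname{Ext}^i_R(L^*,R)=0$ for all $i\ge1$, and the natural map $L\to L^{**}$ is bijective.*

*Proof.* By (1.1) and (1.2), $\operatorname{Ext}^i_R(X,R)=0$ for $i\ge1$ whenever $X$ is an $s$th syzygy. This applies to $L$, so a free resolution $\mathbf F$ of $L$ dualizes to an exact sequence
$$0\to L^*\to F_0^*\to F_1^*\to\cdots.$$
Each kernel $Z^j=\ker(F_j^*\to F_{j+1}^*)$ is an $s$th syzygy of $Z^{j+s}$. Therefore $\operatorname{Ext}^i_R(Z^j,R)=0$ for $i\ge1$, and the case $Z^0=L^*$ is the first assertion.

It follows also that the sequences $0\to Z^j\to F_j^*\to Z^{j+1}\to0$ remain exact when dualized. Thus $F_1^{**}\to F_0^{**}\to L^{**}\to0$ is exact. Comparing it with $F_1\to F_0\to L\to0$ through the biduality maps proves the second assertion. $\square$

## 2. Reversing Ext over Arbitrary Local Gorenstein Rings

The next theorem exchanges the arguments of Ext. Its hypothesis involves a single cohomological degree.

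**2.1 Theorem.** *Let $M$ and $N$ be $R$-modules, let $s\ge d$, and put $L=M_s$. Assume that $\operatorname{Ext}^{s+1}_R(M,N_n)=0$ for all $n\ge1$. Then*
$$\operatorname{Ext}^i_R(N,L)\simeq\operatorname{Ext}^i_R(\operatorname{Hom}_R(L,N),R)\qquad\text{for all } i\ge0,$$
*and $\operatorname{Ext}^i_R(N,M)=0$ for all $i>d$.*

*Proof.* Let $\mathbf G$ be the free resolution of $N$ that defines the $N_n$. By (1.2), the hypothesis says that $\operatorname{Ext}^1_R(L,N_n)=0$ for all $n\ge1$. So $\operatorname{Hom}_R(L,-)$ preserves the exactness of each sequence $0\to N_{n+1}\to G_n\to N_n\to0$, and
$$\cdots\to\operatorname{Hom}_R(L,G_1)\to\operatorname{Hom}_R(L,G_0)\to\operatorname{Hom}_R(L,N)\to0$$
is exact. Each $\operatorname{Hom}_R(L,G_n)$ is a finite direct sum of copies of $L^*$. Lemmas 1.4 and 1.5 therefore give
$$\operatorname{Ext}^i_R(\operatorname{Hom}_R(L,N),R)\simeq\mathrm H^i(\operatorname{Hom}_R(L,\mathbf G)^*).$$

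Write $G_n=R^{b_n}$, so that the differentials of $\mathbf G$ are matrices over $R$. The complex $\operatorname{Hom}_R(L,\mathbf G)$ consists of the modules $(L^*)^{b_n}$ and these same matrices. Its dual consists of the modules $(L^{**})^{b_n}$ and the transposed matrices. Since $L^{**}\simeq L$, this dual is the complex $\operatorname{Hom}_R(\mathbf G,L)$, whose cohomology is $\operatorname{Ext}^i_R(N,L)$. This proves the isomorphism.

For $i>d$, we now obtain from (1.3) and (1.1) that
$$\operatorname{Ext}^i_R(N,M)\simeq\operatorname{Ext}^{i+s}_R(N,L)\simeq\operatorname{Ext}^{i+s}_R(\operatorname{Hom}_R(L,N),R)=0.\qquad\square$$

**2.2 Remark.** In the language of Tate cohomology, the hypothesis of 2.1 reads $\widehat{\operatorname{Ext}}{}^{\,i}_R(M,N)=0$ for $i\le s$. The vanishing assertion is thus also a consequence of [S, Thm. 1.1(ii)], although the proof above is independent of that result.

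## 3. Symmetry over AB Rings

We use the definition from [HJ], with the bound written out.

**3.0 Definition.** The local Gorenstein ring $R$ is an *AB ring* if there is an integer $c$ such that, for all modules $X$ and $Y$,
$$\operatorname{Ext}^i_R(X,Y)=0\ \text{ for all } i\gg0\quad\Longrightarrow\quad\operatorname{Ext}^i_R(X,Y)=0\ \text{ for all } i>c.$$

**3.1 Theorem** (Huneke–Jorgensen). *For finitely generated modules $M$ and $N$ over an AB ring $R$, the following conditions are equivalent:*

1. *$\operatorname{Ext}^i_R(M,N)=0$ for all $i\gg0$;*
2. *$\operatorname{Ext}^i_R(N,M)=0$ for all $i\gg0$.*

*When they hold, both families vanish for all $i>d$.*

*Proof.* Assume (1), and put $s=\max\{c,d\}$. For each $n$, (1.3) shows that $\operatorname{Ext}^i_R(M,N_n)=0$ for $i\gg0$. Since $R$ is AB, $\operatorname{Ext}^{s+1}_R(M,N_n)=0$ for every $n$. Theorem 2.1 now gives $\operatorname{Ext}^i_R(N,M)=0$ for all $i>d$. Exchanging $M$ and $N$ gives the converse and the other bound. $\square$

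**3.2 Remark.** In deducing (2) from (1), the bound $c$ was applied only to pairs with first entry $M$. That implication therefore holds over any local Gorenstein ring, provided $M$ has such a bound of its own. Modules with this property are studied in [SL].

Locality was used only to obtain (1.1). Thus all the proofs remain valid over a commutative Noetherian ring of finite self-injective dimension $d$.

## References

Statement numbers follow the arXiv versions where these are listed.

[AvBu] L. L. Avramov and R.-O. Buchweitz, *Support varieties and cohomology over complete intersections*, Invent. Math. **142** (2000), 285–318.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CH] L. W. Christensen and H. Holm, *Algebras that satisfy Auslander's condition on vanishing of cohomology*, Math. Z. **265** (2010), 21–40; arXiv:0801.0401.

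[CJ] L. W. Christensen and D. A. Jorgensen, *Vanishing of Tate homology and depth formulas over local rings*, arXiv:1107.3102.

[HJ] C. Huneke and D. A. Jorgensen, *Symmetry in the vanishing of Ext over Gorenstein rings*, Math. Scand. **93** (2003), 161–184; arXiv:1409.1119.

[J] P. Jørgensen, *Symmetry theorems for Ext vanishing*, arXiv:math/0408127.

[JS] D. A. Jorgensen and L. M. Şega, *Asymmetric complete resolutions and vanishing of Ext over Gorenstein rings*, arXiv:math/0510644.

[S] A. Sadeghi, *Symmetry in vanishing of Tate cohomology over Gorenstein rings*, arXiv:1608.04588.

[SL] A. J. Soto Levins, *The Auslander bound for complexes*, arXiv:2402.06130.
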